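\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Discrete Morse theory through a mapping cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez proved that a regular CW-complex of dimension $n$ with an acyclic matching $(n+1)$-deforms to its Morse CW-complex. We give a short proof: the mapping cylinder of the quotient map onto the Morse complex collapses to both of its ends. The deformation is thus one expansion followed by one collapse, and it takes at most two elementary moves per cell. We also give direct proofs of the consequences for $Q^{**}$-transformations of group presentations.
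\end{abstract}

\subjclass[2020]{57Q10, 57Q70, 57M07, 20F05}
\keywords{discrete Morse theory, mapping cylinder, Whitehead deformations, Andrews--Curtis conjecture}

\maketitle

Two finite group presentations are \emph{$Q^{**}$-equivalent}, written $\cP\sim_{Q^{**}}\cQ$, if they are connected by a chain of the following moves:
\begin{enumerate}
\item inverting a relator;
\item multiplying a relator on the right by another one;
\item conjugating a relator;
\item introducing a new generator $x$ together with the relator $x$, or undoing this;
\item applying one automorphism of the free group to all the relators.
\end{enumerate}
The Andrews--Curtis conjecture \cite{AC}, in its stable form, predicts that these moves reduce every balanced presentation of the trivial group to the empty one. Since $Q^{**}$-classes correspond to $3$-deformation classes of $2$-complexes \cite{Wr,HM}, one wants ways of simplifying a complex by collapses and expansions that raise its dimension by at most one.

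Forman's discrete Morse theory \cite{Fo} replaces a regular CW-complex $K$, endowed with an acyclic matching $M$, by a homotopy equivalent complex $K_M$ whose cells correspond to the unmatched cells of $K$. The main theorem of Fern\'andez \cite[Thm.~1.9]{Fe} says that $K$ in fact $(n+1)$-deforms to $K_M$, where $n=\dim K$. The proof consists of two nested inductions. The inner one slides cells off a collapsing subcomplex, choosing a homotopy and enlarging an auxiliary complex for each cell. The outer one reorders the deformation obtained so far so that its expansions come first, and then slides the next cells across it. The sequel \cite{Fe2} refers to this construction, and we know of no other proof in print that gives the dimension bound.

In this article we write down the whole deformation at once. There is a quotient map $q\colon K\to K_M$, and its mapping cylinder $Z$, which has dimension $n+1$, satisfies
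\[
K\nearrow Z\searrow K_M.
\]
The cylinder is made of one prism for each cell of $K$. To reach $K_M$, we collapse every prism through its bottom. To reach $K$, we collapse the prism over an unmatched cell through its top, and the prism over the larger cell of a matched pair through the side that lies over the smaller one. No cell is slid, no homotopy is chosen and no deformation is reordered.

The ingredients are classical. The Morse complex was described as a quotient by K.~Brown \cite{Br} for simplicial sets, and by Brendel, Ellis, Juda and Mrozek \cite{BEJM} for CW-complexes, in both cases to obtain a homotopy equivalence. The filtration induced by a matching goes back to Forman and Chari \cite{Fo,Ch}; see also \cite[Ch.~11]{Ko}. It is well known that a mapping cylinder collapses to its target, and that a collapse of the domain induces one of the cylinder \cite[\S5]{Co}. Comparing both ends with the cylinder is also a familiar device, used for posets by Barmak \cite{Ba}. What we add is the observation that the cylinder of the Morse quotient collapses to $K$, which proves the theorem of \cite{Fe}.

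Section~\ref{sec:morse} contains the proof. Section~\ref{sec:pres} treats Morse presentations, and Section~\ref{sec:AC} treats the family of Gordon's presentations studied in \cite{Fe}. Appendix~\ref{app:choices} checks that the argument covers every choice of attaching maps allowed in \cite{Fe}. Appendix~\ref{app:free} proves, for completeness, a standard fact on free faces that is used both here and there.

\section{Acyclic matchings and Whitehead deformations}\label{sec:morse}

We first fix the terminology, following \cite{Co}. Complexes are finite and $I=[0,1]$. A \emph{characteristic map} for a $k$-cell $e$ of $X$ is any map $I^k\to X$ that sends the interior homeomorphically onto $e$ and the boundary into the skeleton $X^{(k-1)}$.

Let $X=A\cup\sigma\cup\tau$, where $A$ is a subcomplex and $\sigma,\tau$ are cells outside $A$. Suppose that some characteristic map $\psi\colon I^k\to X$ for $\tau$ restricts on one facet $F$ of the cube to a characteristic map for $\sigma$, and sends the union $J$ of the other facets into $A$. Then the passage from $X$ to $A$ is an \emph{elementary collapse}, and its reverse is an \emph{elementary expansion}. We write $\searrow$ and $\nearrow$ for finite sequences of each. An \emph{$m$-deformation} is a sequence of moves of both kinds through complexes of dimension at most $m$.

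In an elementary collapse, $X$ is obtained by gluing $I^k$ to $A$ along $J$. So a retraction $I^k\to J$ induces a retraction $\rho\colon X\to A$, which is cellular because $\psi(J)\subseteq A^{(k-1)}$. If $X$ is a subcomplex of a larger complex $K$, the associated \emph{internal collapse} of $K$ identifies each $x\in X$ with $\rho(x)$. It removes $\sigma$ and $\tau$, and composes the attaching maps of the other cells with the quotient map.

A CW-complex $K$ is \emph{regular} if every cell has an injective characteristic map. Closed cells are then subcomplexes. Write $\sigma\prec\tau$ if $\sigma$ is a face of $\tau$ of codimension one. Such a face is \emph{free} if it is a proper face of no other cell, and in that case removing $\sigma$ and $\tau$ is an elementary collapse (see Appendix~\ref{app:free}). A \emph{matching} $M$ is a set of disjoint pairs $(\sigma,\tau)$ with $\sigma\prec\tau$, and the unmatched cells are called \emph{critical}. For each relation $\sigma\prec\tau$, draw an arrow $\tau\to\sigma$ if $(\sigma,\tau)\in M$ and an arrow $\sigma\to\tau$ otherwise. The matching is \emph{acyclic} if the resulting graph $\cH_M$ has no directed cycle.

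\begin{lemma}\label{lem:filtration}
Let $M$ be an acyclic matching on a regular CW-complex $K$. There is a filtration by subcomplexes
\begin{equation}\tag{$*$}\label{eq:filtration}
\varnothing=K_0\leq K_1\leq\dots\leq K_N=K
\end{equation}
in which each step either adds one critical cell (a \emph{critical step}) or adds a pair of $M$ by an elementary expansion (a \emph{matched step}).
\end{lemma}

\begin{proof}
Let $k=\dim K$. If some $k$-cell is critical, remove it. Otherwise each $k$-cell $\tau$ is matched with a face $\sigma_\tau$. If $\sigma_\tau$ is not free, then $\cH_M$ contains a path $\tau\to\sigma_\tau\to\tau'$ to another $k$-cell. As $\cH_M$ is finite and acyclic, this cannot happen for every $\tau$. So some $\sigma_\tau$ is free, and we remove it together with $\tau$. In both cases the remaining pairs form an acyclic matching on the remaining subcomplex, and we repeat.
\end{proof}

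\begin{definition}\label{def:morse}
Given any filtration \eqref{eq:filtration}, define complexes $Y_i$ and cellular maps $q_i\colon K_i\to Y_i$, starting from $Y_0=\varnothing$, as follows.
\begin{itemize}
\item At a matched step, with retraction $\rho_i\colon K_i\to K_{i-1}$, put $Y_i=Y_{i-1}$ and $q_i=q_{i-1}\rho_i$.
\item At a critical step, which adds a $k$-cell $e$ with characteristic map $\psi$, form $Y_i$ by attaching a $k$-cell $\tilde e$ to $Y_{i-1}$ along $q_{i-1}\psi|_{\partial I^k}$. Let $q_i$ be the extension of $q_{i-1}$ for which $q_i\psi$ is the characteristic map of $\tilde e$.
\end{itemize}
The \emph{Morse CW-complex} is $K_M=Y_N$. We write $q=q_N$, so that $q|_{K_i}=q_i$.
\end{definition}

By induction, $q_i$ is onto, and the identifications it makes are generated by $x\sim\rho_j(x)$ for $x\in K_j$ and the matched steps $j\leq i$. Hence $K_M$ is the result of performing in $K$ the internal collapses of all the matched steps, from the last to the first.

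The next proposition is the whole argument. It uses the filtration only, and not the regularity of $K$.

\begin{proposition}\label{prop:cylinder}
The mapping cylinder
\[
Z=\bigl((K\times I)\sqcup K_M\bigr)\big/\,(x,1)\sim q(x)
\]
collapses both to $K=K\times\{0\}$ and to $K_M$.
\end{proposition}

\begin{proof}
Since $q$ is cellular, $Z$ is a CW-complex. Its cells are those of $K$, those of $K_M$, and a \emph{prism} $\hat e=e\times(0,1)$ for each cell $e$ of $K$. Any characteristic map $\psi\colon I^k\to K$ for $e$ gives the characteristic map
\[
\hat\psi\colon I^k\times I\to Z,\qquad \hat\psi(x,t)=[\psi(x),t]
\]
for $\hat e$. It equals $\psi$ on the bottom facet $I^k\times\{0\}$ and $q\psi$ on the top facet $I^k\times\{1\}$.

Build $Z$ from $K_M$ by adding the pairs $(e,\hat e)$ in order of increasing dimension. On the bottom, $\hat\psi$ is a characteristic map for $e$. The top goes into $K_M$ and the sides go into the cylinder over $K^{(k-1)}$, which are already present. So each addition is an elementary expansion, and $Z\searrow K_M$.

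Now build $Z$ from $K$. Let $W_i$ be the union of $K$, $Y_i$ and the prisms over the cells of $K_i$. It is a subcomplex because $q(K_i)\subseteq Y_i$, and we have $W_0=K$ and $W_N=Z$. We check that $W_i$ is an elementary expansion of $W_{i-1}$.

At a critical step, which adds $e$, the new cells are $\tilde e$ and $\hat e$. On the top, $\hat\psi$ is the characteristic map $q\psi$ of $\tilde e$. The bottom goes into $K$ and the sides go into the cylinder over $K_{i-1}$. Both lie in $W_{i-1}$.

At a matched step, which adds $(\sigma,\tau)$, the new cells are $\hat\sigma$ and $\hat\tau$. Take $\psi$, $F$ and $J$ as in the definition of the collapse $K_i\searrow K_{i-1}$. On the side $F\times I$, the map $\hat\psi$ is a characteristic map for $\hat\sigma$. The bottom goes into $K$, the top goes into $Y_i=Y_{i-1}$, and the other sides $J\times I$ go into the cylinder over $K_{i-1}$. All three lie in $W_{i-1}$.
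\end{proof}

We can now state the theorem of Fern\'andez, with the deformation made explicit.

\begin{theorem}\label{thm:main}
Let $M$ be an acyclic matching on a regular CW-complex $K$ of dimension $n$. There are subcomplexes
\[
A_1\leq B_1\leq A_2\leq B_2\leq\dots\leq A_s\leq B_s=K
\]
and collapses $B_j\searrow A_j$ that together remove exactly the matched cells. The complex $K_M$ produced by the corresponding internal collapses has one $k$-cell for each critical $k$-cell, and $K$ $(n+1)$-deforms to $K_M$. More precisely, $K\nearrow Z\searrow K_M$ with $\dim Z=n+1$.
\end{theorem}

\begin{proof}
Grouping consecutive matched steps in Lemma~\ref{lem:filtration} gives the collapses $B_j\searrow A_j$ (trivial collapses are allowed). The cells of $K_M$ and their attaching maps are given in Definition~\ref{def:morse}, and the deformation in Proposition~\ref{prop:cylinder}.
\end{proof}

\begin{remark}
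If there are $c$ critical cells, the deformation consists of $c+|M|$ elementary expansions followed by $c+2|M|$ elementary collapses. This is at most twice the number of cells of $K$, whereas the estimate in \cite[Rem.~2.11]{Fe} is quadratic. Moreover, all retractions $Z\to K_M$ are homotopic, so the deformation represents the homotopy class of $q$. In particular, $q$ is a simple homotopy equivalence.
\end{remark}

\begin{example}[Circle]
Let $K$ have two vertices $v,w$ joined by two edges $a,b$, and let $M=\{(w,a)\}$. Then $q$ shrinks $\bar a$ to a point, and $Z$ is an annulus made of a triangle $\hat a$ and a square $\hat b$. The expansion $K\nearrow Z$ adds the segment $\hat v$ with free end $\tilde v$, then the triangle with free side $\hat w$, and finally the square with free side $\tilde b$.
\end{example}

\section{$Q^{**}$-transformations and Morse presentations}\label{sec:pres}

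In dimension $2$, the attaching maps of Definition~\ref{def:morse} can be written as words. The resulting presentation of the fundamental group appears in \cite{FS,BEJM}, and its $Q^{**}$-class is determined in \cite[Sect.~2]{Fe}. We recover the latter result from Lemma~\ref{lem:filtration} and the usual substitution principle.

\begin{lemma}\label{lem:subst}
Moves \textup{(1)--(3)} allow a relator to be replaced by any word that is equal to it modulo the other relators.
\end{lemma}

\begin{proof}
The new word is the old one times a product of conjugates of the other relators and their inverses. To append one factor, turn the appropriate relator into it by (1) and (3), apply (2), and restore that relator.
\end{proof}

Let $K$ be a connected regular $2$-complex with oriented edges, and let $M$ be an acyclic matching with a single critical vertex. In \eqref{eq:filtration}, every other vertex is joined by its partner to an earlier vertex. So the edges matched with vertices form a spanning tree $T$. The presentation $\cP_K$ has the edges outside $T$ as generators. Its relators are the boundary words $\partial e$ of the $2$-cells, with the letters of $T$ omitted.

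Let $(x_1,\tau_1),\dots,(x_m,\tau_m)$ be the matched pairs of dimensions $1$ and $2$, in the order of \eqref{eq:filtration}. After inversion and conjugation, $\partial\tau_j$ has the \emph{triangular form} $x_ju_j^{-1}$, where $u_j$ is a word in the critical edges and $x_1,\dots,x_{j-1}$. To \emph{eliminate} $x_j$ is to substitute $u_j$ for it in the other relators, and then to discard $x_j$ and its relator. The \emph{Morse presentation} $\cQ_{K,M}$ of \cite{Fe} is obtained by eliminating all the $x_j$.

Define a homomorphism $\omega$ onto the free group on the critical edges by fixing those edges and setting, recursively, $\omega(x_j)=\omega(u_j)$.

\begin{theorem}\label{thm:pres}
The eliminations can be made in any order, and always give
\[
\cQ_{K,M}=\langle\,\text{critical edges}\mid \omega(\partial e),\ e\text{ a critical $2$-cell}\,\rangle .
\]
Moreover, $\cQ_{K,M}\sim_{Q^{**}}\cP_K$. For suitable retractions $\rho_i$, the attaching maps of the $2$-cells of $K_M$ spell the relators of $\cQ_{K,M}$.
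\end{theorem}

\begin{proof}
Substituting $u_j$ for $x_j$ preserves the triangular form of the remaining relators $x_lu_l^{-1}$, so any order is possible. It also preserves the image of every word under $\omega$. At the end only critical letters are left, so the relator of $e$ has become $\omega(\partial e)$.

Each elimination is a $Q^{**}$-equivalence. Indeed, Lemma~\ref{lem:subst} allows the substitution. After it, the automorphism $x_j\mapsto x_ju_j$ turns $x_ju_j^{-1}$ into $x_j$ and fixes the other relators, and move (4) applies.

Finally, choose the retraction for $(x_j,\tau_j)$ to carry $x_j$ homeomorphically onto the complementary arc in the boundary of $\tau_j$. The map $q$ shrinks $T$ to a point, sends each critical edge onto its copy in $K_M$, and sends $x_j$ to the same path as that arc. Hence it acts on words as $\omega$ does, and $\tilde e$ is attached along $\omega(\partial e)$.
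\end{proof}

Let $K'_{\cP}$ be the barycentric subdivision of the standard complex of a finite presentation $\cP$. It is classical that $\cP\sim_{Q^{**}}\cP_{K'_{\cP}}$: a $2$-complex $3$-deforms to its subdivision, and $3$-deformations preserve the $Q^{**}$-class of the associated presentation \cite{Wr}, \cite[Ch.~I]{HM}. So Theorem~\ref{thm:pres} yields \cite[Thm.~2.9]{Fe}.

\begin{corollary}
If $M$ is an acyclic matching on $K'_{\cP}$ with a single critical vertex, then $\cP\sim_{Q^{**}}\cQ_{K'_{\cP},M}$.
\end{corollary}

\section{The application to the Andrews--Curtis conjecture}\label{sec:AC}

In \cite[Thm.~3.5]{Fe}, Morse presentations and an induction are used to trivialize Gordon's presentations
\[
\cG_p=\langle x,y\mid x^{-2}y^{-1}xy,\ y^{-2}x^{-p}yx^{p}\rangle,\qquad p\geq 1.
\]
For this, Lemma~\ref{lem:subst} is enough. After interchanging the generators, $\cG_p$ belongs to the Miller--Schupp family $\mathrm{MS}(1,w)$, all of which was trivialized by Shehper et al.\ \cite{Sh}. We include a proof of their statement.

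\begin{theorem}
If $y$ has exponent sum $\pm1$ in the word $v$, then moves \textup{(1)--(3)} transform $\langle x,y\mid x^{-2}y^{-1}xy,\ v\rangle$ into $\langle x,y\mid x,y\rangle$. In particular, every $\cG_p$ satisfies the Andrews--Curtis conjecture.
\end{theorem}

\begin{proof}
By (1) we may assume that the sum is $1$. Modulo the first relator, $x^ay=yx^{2a}$ and $y^{-1}x^a=x^{2a}y^{-1}$ for all integers $a$. Moving each $y$ to the left and each $y^{-1}$ to the right, and cancelling when they meet, we replace $v$ by a word $y^{c+1}x^by^{-c}$. We conjugate this to $yx^b$. Modulo $yx^b$ the first relator equals $x^{-1}$, so it can be replaced by $x$. Modulo $x$ the second relator equals $y$.
\end{proof}

\appendix

\section{Other choices of attaching maps}\label{app:choices}

In \cite[Prop.~1.3, Thm.~1.6]{Fe}, the new attaching maps are defined through retractions of auxiliary complexes rather than through a quotient, and they depend on choices. We check that Theorem~\ref{thm:main} holds for all of them.

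Applied to a filtration \eqref{eq:filtration}, that recipe produces complexes $Y_i$ and maps $f_i\colon K_i\to Y_i$, each an inclusion into an auxiliary complex followed by a retraction. They have the following properties.
\begin{itemize}
\item[(a)] At a matched step, $Y_i=Y_{i-1}$ and $f_i\simeq f_{i-1}\rho_i$.
\item[(b)] At a critical step, which adds a $k$-cell $e$ with characteristic map $\psi$, we have $Y_i=Y_{i-1}\cup\tilde e$ for a $k$-cell $\tilde e$ with characteristic map $\tilde\psi$. Moreover, $f_i$ is homotopic to an extension $g$ of $f_{i-1}$ such that $g\psi\simeq\tilde\psi$ as maps of pairs $(I^k,\partial I^k)\to(Y_i,Y_{i-1})$.
\end{itemize}
For (b), note that the recipe joins $e$ to $\tilde e$ by a cell $I^k\times I$ whose sides lie in the previous auxiliary complex. The retraction carries this cell to the required homotopy. We use nothing about the recipe beyond (a) and (b).

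\begin{proposition}
For any complexes $\varnothing=Y_0\leq\dots\leq Y_N$ and maps $f_i$ satisfying \textup{(a)} and \textup{(b)}, there is a complex $Z$ of dimension $\dim K+1$ with $K\nearrow Z\searrow Y_N$.
\end{proposition}

\begin{proof}
We construct cellular maps $q_i\simeq f_i$, each extending the one before. At a matched step, put $q_i=q_{i-1}\rho_i$. At a critical step, we may assume by homotopy extension that $g$ extends $q_{i-1}$. The top and the sides of the homotopy in (b) then form a map $u\colon I^k\to Y_i$, homotopic to $g\psi$ relative to $\partial I^k$. On a smaller concentric cube $B$, this map is a rescaled copy of $\tilde\psi$, and it sends the collar $C=\overline{I^k\smallsetminus B}$ into $Y_{i-1}$. By cellular approximation relative to $\partial C$, we may assume that $u(C)\subseteq Y_{i-1}^{(k)}$. Extend $q_{i-1}$ by setting $q_i\psi=u$.

The proof of Proposition~\ref{prop:cylinder} now applies to the cylinder of $q_N$. The only change is that at a critical step the role of the top is played by $B\times\{1\}$. A self-homeomorphism of $I^{k+1}$ carries this set onto a facet, and the rest of the top goes into $Y_{i-1}\subseteq W_{i-1}$.
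\end{proof}

\section{Free faces in regular complexes}\label{app:free}

Let $\sigma$ be a free face of a $k$-cell $\tau$ in a regular complex. The other cells form a subcomplex. For their complement to be removed by an elementary collapse, $\tau$ needs a characteristic map of the kind required in Section~\ref{sec:morse}. If $k\leq2$, or if the complex is simplicial or polytopal, we can take a homeomorphism $(I^k,F)\cong(\bar\tau,\bar\sigma)$.

In general, $\bar\sigma$ need not sit in the sphere $S=\bar\tau\smallsetminus\tau$ in the standard way. We use the generalized Schoenflies theorem \cite{MB}: a bicollared $(m-1)$-sphere in $S^m$ is carried to the equator by a self-homeomorphism of $S^m$. Identify $\bar\sigma$ with the unit ball, and let $B$ be the concentric ball of radius $1/2$. As $\partial B$ is bicollared in $S$, we can identify $\bar\tau$ with the unit ball $D^k$ so that $B$ is a hemisphere.

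For $t\in I$, let $g_t\colon S\to S$ be the identity outside $\sigma$, and let it change the radius in $\bar\sigma$ by the piecewise linear function with $0\mapsto0$, $\tfrac12\mapsto\tfrac{1+t}2$ and $1\mapsto1$. It is a homeomorphism for $t<1$. Hence $\psi(tx)=t\,g_t(x)$, for $x\in S$ and $t\in I$, defines a characteristic map $D^k\to\bar\tau$. It sends the hemisphere $B$ homeomorphically onto $\bar\sigma$, and the opposite hemisphere into $S\smallsetminus\sigma$. Composing with a homeomorphism $(I^k,F)\cong(D^k,B)$ gives the required map.

\begin{thebibliography}{99}

\bibitem{AC} J.~J. Andrews and M.~L. Curtis, \emph{Free groups and handlebodies}, Proc. Amer. Math. Soc. \textbf{16} (1965), 192--195.

\bibitem{Ba} J.~A. Barmak, \emph{On Quillen's Theorem A for posets}, J. Combin. Theory Ser. A \textbf{118} (2011), 2445--2453.

\bibitem{BEJM} P.~Brendel, G.~Ellis, M.~Juda and M.~Mrozek, \emph{Fundamental group algorithm for low dimensional tessellated CW complexes}, arXiv:1507.03396.

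\bibitem{Br} K.~S. Brown, \emph{The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem}, in: Algorithms and Classification in Combinatorial Group Theory, MSRI Publ. 23, Springer, 1992, 137--163.

\bibitem{MB} M.~Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. \textbf{66} (1960), 74--76.

\bibitem{Ch} M.~K. Chari, \emph{On discrete Morse functions and combinatorial decompositions}, Discrete Math. \textbf{217} (2000), 101--113.

\bibitem{Co} M.~M. Cohen, \emph{A Course in Simple-Homotopy Theory}, Graduate Texts in Mathematics 10, Springer, 1973.

\bibitem{FS} D.~Farley and L.~Sabalka, \emph{Discrete Morse theory and graph braid groups}, Algebr. Geom. Topol. \textbf{5} (2005), 1075--1109.

\bibitem{Fe} X.~Fern\'andez, \emph{Morse theory for group presentations}, Trans. Amer. Math. Soc. \textbf{377} (2024); arXiv:1912.00115.

\bibitem{Fe2} X.~Fern\'andez, \emph{Strong discrete Morse theory}, Proc. Roy. Soc. Edinburgh Sect. A (2026), doi:10.1017/prm.2025.10105; arXiv:2504.15729.

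\bibitem{Fo} R.~Forman, \emph{Morse theory for cell complexes}, Adv. Math. \textbf{134} (1998), 90--145.

\bibitem{HM} C.~Hog-Angeloni, W.~Metzler and A.~J. Sieradski (eds.), \emph{Two-dimensional Homotopy and Combinatorial Group Theory}, London Math. Soc. Lecture Note Ser. 197, Cambridge Univ. Press, 1993.

\bibitem{Ko} D.~N. Kozlov, \emph{Combinatorial Algebraic Topology}, Algorithms and Computation in Mathematics 21, Springer, 2008.

\bibitem{Sh} A.~Shehper, A.~Medina-Mardones, L.~Fagan, B.~Lewandowski, A.~Gruen, Y.~Qiu, P.~Kucharski, Z.~Wang and S.~Gukov, \emph{What makes math problems hard for reinforcement learning: a case study}, arXiv:2408.15332.

\bibitem{Wr} P.~Wright, \emph{Group presentations and formal deformations}, Trans. Amer. Math. Soc. \textbf{208} (1975), 161--169.

\end{thebibliography}

\end{document}
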